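\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Amalgamations with forbidden subspaces]{Amalgamations of classes of Banach spaces with forbidden subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cC$ be a set of separable Banach spaces which is analytic in the Effros-Borel structure, and let $Z$ be any space of dimension at least two which embeds isometrically into no member of $\cC$. We construct a space with a monotone basis which contains isometric copies of all members of $\cC$ but none of $Z$. A member with the $\lambda$-bounded approximation property has a $\lambda$-complemented copy. Reflexivity, strict convexity, the Schur property and weak sequential completeness can be passed from the members of $\cC$ to the universal space. This extends the amalgamation theorems of Kurka and answers his question about Schur spaces.
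\end{abstract}
\maketitle

\section{Introduction and the main result}

A Banach space is \emph{isomorphically (isometrically) universal} for a class $\cC$ if each member of $\cC$ embeds into it isomorphically (isometrically). We ask how many of the properties shared by the members of $\cC$ such a space can keep. All spaces are real.

Some restriction on $\cC$ is needed. By results of W.~Szlenk \cite{szlenk} and J.~Bourgain \cite{bourgain}, a separable space containing all separable reflexive spaces is as large as possible, and B.~Bossard \cite{bossard} explained this by the fact that the class is not analytic. For analytic sets of spaces with a basis, small isomorphically universal spaces were built by S.~A.~Argyros and P.~Dodos \cite{ad}. The basis was then removed by P.~Dodos and V.~Ferenczi \cite{df} for reflexive spaces and spaces with separable dual. P.~Dodos \cite{dodos} removed it for spaces which do not contain $C([0,1])$, or a given minimal space without copies of $\ell_1$. (An infinite-dimensional space is \emph{minimal} if it embeds isomorphically into all its infinite-dimensional subspaces.)

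The isometric theory is due to O.~Kurka, and it begins with the following result.

\begin{theorem}[{\cite[Theorem 1.2]{k1}}]\label{thmk1}
Consider the spaces with a monotone basis and one of these four additional requirements: the basis is shrinking; the space is reflexive; the space is not isometrically universal for all separable spaces; the space is strictly convex. For every analytic set $\cC$ of such spaces, there is a space of the same kind in which each member of $\cC$ has a $1$-complemented isometric copy.
\end{theorem}

In two later papers, he removed the assumption of a basis and gave up the complementation. The last two classes are treated in \cite{k3}. For the first two, the result is as follows.

\begin{theorem}[{\cite[Theorem 1]{k2}}]\label{thmk2}
For every analytic set $\cC$ of spaces with separable dual, some space with a monotone shrinking basis is isometrically universal for $\cC$. It can be taken reflexive if all members of $\cC$ are reflexive.
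\end{theorem}

These papers leave three matters unresolved. First, they can keep a given space $Z$ out of the universal space only if the unit sphere of $Z$ is rich in line segments (see \cite[remark (IV)]{k1} and \cite[Section 1]{k3}). This covers $C([0,1])$, $c_0$ and $\ell_1$, but no strictly convex $Z$. Second, they provide projections only for spaces with a monotone basis. Third, it is asked in \cite[remark (V)]{k1} whether Schur spaces with a basis can be amalgamated, even isomorphically. Our main result settles all three. We write AP for the approximation property and $\lambda$-BAP for the $\lambda$-bounded approximation property.

\begin{theorem}\label{main}
Let $\cP$ be any of the classes formed by
\begin{itemize}
\item all separable spaces,
\item separable spaces with the Schur property,
\item separable weakly sequentially complete spaces,
\item separable spaces with no isomorphic copy of $M$, where $M$ is $C([0,1])$ or a fixed minimal space not containing $\ell_1$,
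\item separable reflexive spaces,
\item spaces with separable dual.
\end{itemize}
Let $\cC\subset\cP$ be analytic and let $\cZ$ be a countable family of separable Banach spaces. Then there is a space $E\in\cP$ with a monotone basis such that:

{\rm (1)} $E$ is isometrically universal for $\cC$.

{\rm (2)} For the first five classes and every $\lambda\ge1$, each $X\in\cC$ with the $\lambda$-BAP has a $\lambda$-complemented isometric copy in $E$. For the last class, the basis of $E$ is shrinking and each $X\in\cC$ whose dual has the AP has a $1$-complemented isometric copy in $E$.

{\rm (3)} If a subspace of $E$ of dimension at least $2$ is isometric to a member of $\cZ$, or is smooth, then it embeds isometrically into a member of $\cC$.

{\rm (4)} If all members of $\cC$ are strictly convex, then so is $E$.
\end{theorem}

Let us comment on the statement and on its proof.

(I) The theorem contains Theorems \ref{thmk1} and \ref{thmk2} and the main results of \cite{k3}; for non-universality, take $\cZ=\{C([0,1])\}$. It also gives isometric versions of the results of \cite{dodos} mentioned above. Theorems \ref{thmk1} and \ref{thmk2} are used in the proof, but only for the last two classes.

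(II) The hypotheses in (2) are necessary. A $\lambda$-complemented subspace of a space with a monotone basis has the $\lambda$-BAP, and the dual of a complemented subspace of a space with a shrinking basis has the AP.

(III) By (3), spaces with no isometric copy of $Z$ can be amalgamated for \emph{every} $Z$ of dimension at least $2$, for instance for $\ell_2$ or the Euclidean plane. The countability of $\cZ$ cannot be dropped: consider $\cC=\{\ell_2^2,\ell_\infty^2\}$ and the family $\cZ$ of all three-dimensional spaces.

(IV) A space with a basis has the $\lambda$-BAP for some $\lambda$, so the question about Schur spaces has a positive answer, complementation included. For Schur spaces and weakly sequentially complete spaces, even the isomorphic form of (1) seems to be new. We do not know whether smoothness, or the absence of isomorphic copies of $\ell_1$, can be preserved as well.

(V) We use several earlier ideas. Amalgamation along a tree comes from \cite{bossard,ad}. Rational branches, the embedding $x\mapsto(x,x/2,x/4,\dots)$ and a quantitative form of monotonicity come from \cite{k1}. Making a subspace closed for coordinatewise convergence, and then enlarging the norm only outside it, comes from \cite{k3}. Extensions with a Schur quotient were constructed by J.~Bourgain and G.~Pisier \cite{bp} and used for amalgamation in \cite{dodos}. Section \ref{sec:branches} builds on the methods of \cite{johnson,jrz,pel} for obtaining bases from approximation properties (see \cite{mv} for an almost monotone version). The main new ingredients are a tree norm built from subtrees of bounded width and a renorming which creates more corners than the forbidden spaces have.

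\section{Preliminaries}

Subspaces are closed, and a basis means a Schauder basis. It is \emph{monotone} if its partial sum operators $P_n$ have norm at most $1$. We put $\Sigma_p=(\bigoplus_n\ell_\infty^n)_{\ell_p}$ for $p=1,2$. Every $\ell_p$-sum of a sequence of finite-dimensional spaces embeds isomorphically into $\Sigma_p$. The space $\Sigma_1$ is Schur and $\Sigma_2$ is reflexive.

For a sequence $\sigma$, we denote by $\sigma|n$ its initial segment of length $n$. We write $\eta\subset\sigma$ if $\eta$ is an initial segment of $\sigma$, and $|\eta|$ for the length of $\eta$. An \emph{unrooted tree} $T$ is a set of non-empty finite sequences closed under taking non-empty initial segments. It is \emph{pruned} if each node has a proper extension in $T$. The set of its infinite branches is $[T]$, and we identify a branch with the set of its nodes.

An \emph{analytic set of Banach spaces} is an analytic subset of the standard Borel space of subspaces of $C([0,1])$ with the Effros-Borel structure. We use the following facts from \cite{kechris}. There are Borel maps $X\mapsto \xi_i(X)\in X$ such that $\xi_1(X),\xi_2(X),\dots$ is dense in $X$. A non-empty analytic subset of a Polish space is a continuous image of $\N^\N$. A non-empty analytic subset of $\N^\N$ is the projection of $[T]$ for a pruned unrooted tree $T$ on $\N\times\N$.

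\begin{definition}
Let $Y$ have a basis. A functional is \emph{finitely supported} if it is a linear combination of the coordinate functionals, and $Y^0$ is the norm closure of the set of such functionals. A subspace $H\subset Y$ is \emph{regular} if, for some constant $K$,
$$\dist(y,H)\le K\sup\{|f(y)|: f\in B_{Y^0},\ f|_H=0\},\quad y\in Y.$$
\end{definition}

Regularity is preserved by equivalent renormings. If the basis is shrinking, all subspaces are regular.

A set is \emph{weakly precompact} if every sequence in it has a weakly Cauchy subsequence. By Rosenthal's $\ell_1$-theorem, $B_X$ is weakly precompact whenever $X$ does not contain $\ell_1$. The next two lemmas are of a standard kind.

\begin{lemma}\label{tails}
If $A\subset(\bigoplus_nX_n)_{\ell_1}$ is weakly precompact, then $\sum_{n>k}\|x_n\|\to0$ as $k\to\infty$, uniformly in $(x_n)\in A$.
\end{lemma}

\begin{proof}
Otherwise there are $\delta>0$, vectors $x^j\in A$ and norm-one functionals $f_j$, supported by disjoint finite sets of summands, with $f_j(x^j)>\delta$. The operator $x\mapsto(f_j(x))_j$ into $\ell_1$ maps $A$ onto a set which is not relatively compact. This contradicts the Schur property of $\ell_1$.
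\end{proof}

\begin{lemma}\label{stable}
Let $\cP$ be one of the first four classes in Theorem \ref{main}.

{\rm (a)} $\cP$ is closed under isomorphisms, subspaces and finite direct sums.

{\rm (b)} If $X\in\cP$ is a subspace of a separable space $F$ and $F/X$ is Schur, then $F\in\cP$.

{\rm (c)} Let $Y$ be separable. Suppose that for each weakly precompact $A\subset Y$ and each $\varepsilon>0$ there is a bounded projection $P$ on $Y$ with $PY\in\cP$ and $\|x-Px\|\le\varepsilon$ for $x\in A$. Then $Y\in\cP$.

{\rm (d)} If $Y\in\cP$, then $\ell_1(Y)\in\cP$.
\end{lemma}

\begin{proof}
Assertion (d) follows from (a), (c) and Lemma \ref{tails}. There is nothing to prove for the first class.

A space is Schur (weakly sequentially complete) if and only if its weakly Cauchy sequences converge in norm (weakly). For these classes, (a) is clear. In (b), a weakly Cauchy sequence in $F$ converges in norm modulo $X$. So it has the form $z+x_n+u_n$, where $(x_n)$ is weakly Cauchy in $X$ and $\|u_n\|\to0$, and it converges in the required sense. In (c), a weakly Cauchy sequence is, for every $\varepsilon$, uniformly $\varepsilon$-close to a norm (weakly) convergent one. Hence it is norm Cauchy (its weak$^*$ limit in $Y^{**}$ belongs to $Y$).

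For the fourth class, (b) is \cite[Proposition 13]{dodos}. Let $M$ be minimal. If $M\subset X_1\oplus X_2$, one of the two coordinate maps is an isomorphism on an infinite-dimensional subspace of $M$, which gives (a). If $M\subset Y$ in (c), take $A=B_M$ and $\varepsilon=1/2$; then $P$ is an isomorphism on $M$, a contradiction.

For $M=C([0,1])$, we use Rosenthal's theorem \cite{ros}: an operator on $M$ whose adjoint has non-separable range is an isomorphism on a copy of $M$. Applied to the coordinate maps, it gives (a). Suppose that $M\subset Y$ in (c). Let $A$ be the unit ball of a copy in $M$ of the James tree space \cite{james}, which has non-separable dual and does not contain $\ell_1$. For $\varepsilon=1/2$, the projection $P$ is an isomorphism on this copy. So $(P|_M)^*$ has non-separable range and $PY$ contains $M$, a contradiction.
\end{proof}

\section{The tree space construction}

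We construct a tree space in which every weakly precompact set is almost supported by finitely many branches.

\begin{definition}\label{deftree}
Let $T$ be a non-empty pruned unrooted tree on a countable set. For $\sigma\in[T]$, let $F_\sigma$ be a space with a monotone basis $(f_n^\sigma)$. Assume that $(f^\sigma_n)_{n\le l}$ and $(f^\tau_n)_{n\le l}$ are $1$-equivalent whenever $\sigma|l=\tau|l$.

Call $x\in c_{00}(T)$ \emph{simple} if it is supported by a branch $\sigma$, and put $|x|=\|\sum_nx(\sigma|n)f_n^\sigma\|$ in this case. The value does not depend on the choice of $\sigma$. For any $x\in c_{00}(T)$, let
$$\nu(x)=\inf\Big\{\sum_i|x_i|: x=\sum_ix_i\text{ is a finite sum of simple vectors}\Big\}.$$

We regard $T$ as a tree on $\N$ and embed it, with its order, into the dyadic tree $\mathbb D=\{0,1\}^{<\N}$ by $(n_1,\dots,n_l)\mapsto0^{n_1}1\dots0^{n_l}1$. The \emph{level} of a node is its length in $\mathbb D$. A \emph{subtree} of $\mathbb D$ is a set closed under initial segments, and its \emph{width} is the supremum of the numbers of its nodes on one level. For $R\subset\mathbb D$, let $P_Rx=\mathbf 1_{R\cap T}\cdot x$. We define
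\begin{equation}\label{normk}
\|x\|_k=\sup\{\nu(P_Rx):R\text{ is a finite subtree of }\mathbb D\text{ of width}\le k\}
\end{equation}
and $\|x\|=\sum_{k\ge1}2^{-k}\|x\|_k$. Let $Y$ be the completion of $c_{00}(T)$ in this norm.
\end{definition}

\begin{fact}\label{facttree}
For every unrooted subtree $S\subset T$, the projection $P_S$ is contractive in each of the norms $\nu$, $\|\cdot\|_k$, $\|\cdot\|$. For simple $x$, all these norms equal $|x|$. Consequently, the unit vectors form a monotone basis of $Y$ in any enumeration compatible with the order of $T$, and $P_\sigma Y$ is a $1$-complemented isometric copy of $F_\sigma$, with the same basis.
\end{fact}

\begin{proof}
If $x$ is simple, then $|P_Sx|\le|x|$ by monotonicity. Hence $P_S$ is contractive for $\nu$, and also for the other norms, as it commutes with each $P_R$. If $x$ is supported by $\sigma$ and $x=\sum x_i$ with $x_i$ simple, then $|x|\le\sum|P_\sigma x_i|\le\sum|x_i|$. So $\nu(x)=|x|$. The support of $x$ lies in a finite subtree of width $1$, whence $\|x\|_k=|x|$. The rest follows.
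\end{proof}

The norms $\|\cdot\|_k$ extend continuously to $Y$, and \eqref{normk} holds there too. Let $\cS$ denote the family of finite unions of branches of $T$, directed by inclusion.

\begin{proposition}\label{tight}
For every weakly precompact $A\subset Y$ and every $\varepsilon>0$, there is $S\in\cS$ such that $\|x-P_Sx\|\le\varepsilon$ for all $x\in A$.
\end{proposition}

\begin{proof}
The space $Y$ embeds diagonally into the $\ell_1$-sum of the completions of $(c_{00}(T),2^{-j}\|\cdot\|_j)$. By Lemma \ref{tails}, there is $k$ with $\sum_{j>k}2^{-j}\|x\|_j\le\varepsilon/4$ on $A$. Since $\|\cdot\|_j$ increases with $j$,
$$\|x-P_Sx\|\le\|x-P_Sx\|_k+\varepsilon/2,\quad x\in A,\ S\in\cS.$$
Assume that the assertion fails. For each $S\in\cS$, we then find $x_S\in A$ and a finite subtree $R_S\subset\mathbb D$ of width at most $k$ with
\begin{equation}\label{bad}
\nu(P_{R_S\setminus S}\,x_S)>\varepsilon/2.
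\end{equation}
Let $R$ be a cluster point of the net $(R_S)_{S\in\cS}$ in the compact space $2^{\mathbb D}$. It is a subtree of width at most $k$, so it has at most $k$ infinite branches. Let $R'$ be their union. As $T$ is pruned, there is $S_0\in\cS$ containing $R'\cap T$.

We choose integers $0=h_0<l_1<h_1<l_2<\dots$ and sets $S_n\in\cS$ recursively, writing $R_n=R_{S_n}$, so that:
\begin{itemize}
\item no node of $R\setminus R'$ of level at most $h_{n-1}$ has an extension in $R$ of level $l_n$,
\item $S_n$ contains $S_0$ and all nodes of $T$ of level at most $l_n$,
\item $R_n$ agrees with $R$ on the levels up to $l_n$, and has no node of level greater than $h_n$.
\end{itemize}
The first condition is arranged by K\"onig's lemma, and the other two by the choice of $R$. Put $U_n=(R_n\cap T)\setminus S_n$. The nodes of $U_n$ have levels in $(l_n,h_n]$ and do not belong to $R'$.

Each branch of $T$ meets at most one $U_n$. Indeed, suppose that $s\in U_m$, $t\in U_n$ and $s\subset t$, where $m<n$. The initial segment of $t$ of level $l_n$ belongs to $R$ and extends $s$. The first condition gives $s\in R'$, which is impossible.

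For a simple $x$, we have $\nu(P_{U_n}x)=\nu(P_{R_n}x-P_{R_n\cap S_n}x)\le2|x|$, and at most one of these numbers is non-zero. Therefore
\begin{equation}\label{sumU}
\sum_n\nu(P_{U_n}x)\le2\nu(x),\quad x\in c_{00}(T).
\end{equation}
On a level from $(h_{n-1},h_n]$, the trees $R_m$ with $m<n$ have no nodes, and those with $m>n$ agree with $R$. So $R_1\cup\dots\cup R_N$ has width at most $2k$ for every $N$. Applying \eqref{sumU} to $P_{R_1\cup\dots\cup R_N}x$ and letting $N\to\infty$, we get
$$\sum_n\nu(P_{U_n}x)\le2\|x\|_{2k}\le2^{2k+1}\|x\|.$$
Thus $x\mapsto(P_{U_n}x)_n$ defines an operator from $Y$ into the $\ell_1$-sum of the spaces $(\R^{U_n},\nu)$. By \eqref{bad}, the image of $A$ violates Lemma \ref{tails}.
\end{proof}

\section{Construction of branches}\label{sec:branches}

A norm on $\R^n$ is \emph{rational} if it is the maximum of the absolute values of finitely many linear forms with rational coefficients. A basis $(f_i)$ is \emph{rational} if the norm of $\spn\{f_1,\dots,f_n\}\cong\R^n$ is rational for each $n$.

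\begin{proposition}\label{branch}
Let $X\ne\{0\}$ be a separable subspace of a Banach space $G$, and assume one of the following:

{\rm (I)} $p=1$ and the inclusion $X\to G$ is a pointwise limit of a sequence of finite rank operators of norm at most $1$;

{\rm (II)} $p=2$, $G=X$, and $X^*$ is separable and has the AP.

Then $X$ is isometrically a regular subspace of a space $F$ with a monotone rational basis, $F/X$ embeds isomorphically into $\Sigma_p$, and there is an operator $Q:F\to G$ with $\|Q\|\le1$ and $Qx=x$ for $x\in X$. In case {\rm (II)}, the basis is shrinking.
\end{proposition}

In case (II), there are finite rank operators of norm at most $1$ on $X$ which converge pointwise to the identity together with their adjoints. This is a known consequence of Grothendieck's theorem that a separable dual with the AP has the $1$-BAP, and of local reflexivity (see \cite[Section 3]{cas}). We first embed $X$ into a space with a finite-dimensional decomposition.

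\begin{definition}
Fix a dense sequence in $X$ and, in case (II), a dense sequence in $X^*$. Let $N_0=X$ and let $L_0\subset X$ be one-dimensional. We write $D_n=X/N_n$, with the quotient map $q_n$ and the quotient norm $\|\cdot\|$. For $n\ge1$, choose recursively:

(a) A finite rank operator $T_n:X\to G$ with $\|T_n\|<1$ and $\|x-T_nx\|\le2^{-n}\|x\|$ for $x\in L_{n-1}$. In case (II), we also require $\|q_k(I-T_n)\|\le4^{-n}$ for $k<n$.

(b) A subspace $N_n\subset N_{n-1}\cap\ker T_n$ of finite codimension in $X$. In case (II), it is also annihilated by the $n$-th member of the dense sequence in $X^*$. We regard $T_n$ also as an operator on $D_n$, and give $D_n$ a second norm
$$|d|_n=\inf\{\|x-T_nx\|+2^{-n}\|x\|:q_nx=d\}.$$

(c) A finite-dimensional $L_n$ with $L_{n-1}\subset L_n\subset X$, containing the $n$-th member of the dense sequence in $X$, such that each $d\in D_n$ equals $q_nx$ for some $x\in L_n$ with $\|x-T_nx\|+2^{-n}\|x\|\le2|d|_n$. Such a subspace is obtained by lifting a fine net of the unit sphere of $(D_n,|\cdot|_n)$. In case (II), we also require $T_nX\subset L_n$.

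Let $W_{00}$ consist of the finitely non-zero sequences $w=(x;d_1,d_2,\dots)$ with $x\in X$ and $d_n\in D_n$. Put $D=(\bigoplus_n(D_n,|\cdot|_n))_{\ell_p}$ and
$$Qw=x+\sum_nT_nd_n\in G,\quad Jw=(d_n)_n\in D,\quad\|w\|=\max\{\|Qw\|,\|Jw\|\}.$$
Let $W$ be the completion of $W_{00}$. It contains $X$ isometrically as the first summand. Finally, let
$$\Pi_nw=\Big(0;d_1,\dots,d_{n-1},q_n\Big(x+\sum_{m\ge n}x_m\Big),0,\dots\Big),\quad\text{where }q_mx_m=d_m.$$
This does not depend on the choice of the $x_m$, because the spaces $N_m$ decrease. The $\Pi_n$ are finite rank projections, $\Pi_n\Pi_m=\Pi_{\min\{m,n\}}$, and $Q\Pi_nx=T_nx$ for $x\in X$.
\end{definition}

\begin{lemma}\label{fdd}
The operator $J$ induces an isomorphism of $W/X$ onto $D$. The $\Pi_n$ are the partial sum operators of a finite-dimensional decomposition of $W$, which is shrinking in case {\rm (II)}.
\end{lemma}

\begin{proof}
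Given $w\in W_{00}$, choose $x_m\in L_m$ for $d_m$ as in (c). Let $y_m=x_m$ in case (I) and $y_m=T_mx_m$ in case (II). In both cases $y_m\in L_m$ and
\begin{equation}\label{lifts}
\|y_m\|\le\|x_m\|\le2^{m+1}|d_m|_m,\qquad\sum_m\|T_mx_m-y_m\|\le2\|Jw\|.
\end{equation}
The vector $\bar x=x+\sum y_m\in X$ satisfies $Qw-\bar x=\sum(T_mx_m-y_m)$. Hence $\|\bar x\|\le3\|w\|$ and
$$\|Jw\|\le\dist(w,X)\le\|w-\bar x\|\le2\|Jw\|.$$
Since $J$ has dense range, the first assertion follows.

Let $\|w\|\le1$ and $n\in\N$. Put $a=\sum_{m<n}y_m$ and $b=\sum_{m\ge n}(x_m-y_m)$, so that $x+\sum_{m\ge n}x_m=\bar x+b-a$. We have $a\in L_{n-1}$ and $\|a\|\le2^{n+1}$, whence $\|a-T_na\|\le2$ and $|q_na|_n\le4$. In case (I), $b=0$. In case (II),
$$\|q_nb\|\le\|x_n-T_nx_n\|+\sum_{m>n}4^{-m}2^{m+1}\le3.$$
So there is $x'\in X$ with $\|x'\|\le7$ and $q_nx'=q_n(\bar x+b)$. The $n$-th coordinate of $\Pi_nw$ is $q_n(x'-a)$, and $|q_n(x'-a)|_n\le3\cdot7+4$. Thus $\|J\Pi_nw\|\le26$. Also
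$$Q\Pi_nw=\sum_{m<n}(T_mx_m-y_m)+(a-T_na)+T_nx'$$
has norm at most $2+2+7$. Therefore $\|\Pi_n\|\le26$. For $x\in X$, we have
$$\|x-\Pi_nx\|\le\|x-T_nx\|+2^{-n}\|x\|\to0,$$
and $\Pi_n$ is the identity on $D_m$ for $n\ge m$. So $\Pi_n\to I$ pointwise.

In case (II), $(Q,J)$ maps $W$ isomorphically onto $X\oplus D$. Let $W'$ be the closure of $\bigcup_n\Pi_n^*W^*$. The coordinate $d_n$ of $w$ is determined by $\Pi_{n+1}w$ and $p=2$, so $J^*D^*\subset W'$. Let $f\in X^*$ vanish on some $N_k$, $k\ge1$; such functionals are dense by (b). The functional $\varphi(w)=f(x+\sum_{m\ge k}x_m)$ is determined by $\Pi_kw$, and
$$f(Qw)-\varphi(w)=\sum_{m<k}f(T_md_m)+\sum_{m\ge k}f(T_mx_m-x_m).$$
The $m$-th term on the right is a linear function of $d_m$. For $m>k$, it is at most $2^{1-m}\|f\|\,|d_m|_m$ in absolute value, by (a) and \eqref{lifts}. Hence $Q^*f\in W'$, and $W'=W^*$.
\end{proof}

\begin{lemma}\label{basis}
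There are finite-dimensional spaces $K_n$ such that $F=W\oplus(\bigoplus_nK_n)_{\ell_p}$ has a basis, shrinking in case {\rm (II)}, for which $X$ is regular and
$$\|QP_i|_X\|<1,\quad i\in\N.$$
Here $Q$ is extended by zero on the second summand.
\end{lemma}

\begin{proof}
Let $\Pi_0=0$, $T_0=0$ and $W_n=(\Pi_n-\Pi_{n-1})W$. Fix $n$ and a basis $u_1,\dots,u_d$ of $W_n$, with basis constant $c$. Choose an integer $m\ge c$ with
\begin{equation}\label{choicem}
\frac cm\|\Pi_n-\Pi_{n-1}\|<1-\max\{\|T_{n-1}\|,\|T_n\|\}.
\end{equation}
Let $B_n=\R^{md}$, with unit vectors $v_i$ and partial sum operators $\pi_k$. Define $\alpha:B_n\to W_n$ and $\beta:W_n\to B_n$ by
$$\alpha v_{rd+j}=u_j\quad(0\le r<m,\ 1\le j\le d),\qquad\beta u_j=\frac1m\sum_{r=0}^{m-1}v_{rd+j}.$$
The norm $\|v\|=\max_k\|\alpha\pi_kv\|$ makes $(v_i)$ a monotone basis of $B_n$. We have $\alpha\beta=I$ and
\begin{equation}\label{steps}
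\Big\|\alpha\pi_k\beta-\frac rmI\Big\|\le\frac cm,\quad\text{where }r=\lfloor k/d\rfloor.
\end{equation}
Thus $\|\alpha\|\le1$ and $\|\beta\|\le2$. With $K_n=\ker\alpha$, the maps $(w,v)\mapsto\beta w+v$ from $W_n\oplus K_n$ onto $B_n$ are isomorphisms, uniformly in $n$.

The spaces $W_n\oplus K_n$ form a decomposition of $F$, shrinking in case (II). Concatenating the bases of the spaces $B_n$, we obtain a basis of $F$, also shrinking in case (II). If $i$ is the $k$-th index of the $n$-th block, then
$$QP_ix=Q\Pi_{n-1}x+Q\alpha\pi_k\beta(\Pi_n-\Pi_{n-1})x,\quad x\in X.$$
By \eqref{steps}, $QP_i|_X$ differs from a convex combination of $T_{n-1}$ and $T_n$ by at most the left side of \eqref{choicem}. So its norm is less than $1$.

By Lemma \ref{fdd}, $F/X$ is naturally isomorphic to $D\oplus(\bigoplus K_n)_{\ell_p}$. The latter space is normed by the functionals depending on finitely many of the summands $D_n$, $K_n$. On $F$, these are finitely supported and vanish on $X$. Hence $X$ is regular.
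\end{proof}

\begin{proof}[Proof of Proposition \ref{branch}]
It remains to renorm the space from Lemma \ref{basis}. Let $\kappa=\sup_i\|P_i\|$ and
$$|z|=\sup_i\max\Big\{\|QP_iz\|,\frac1{2\kappa}\|P_iz\|\Big\},\quad z\in F.$$
This is an equivalent norm for which the basis is monotone, and $\|Qz\|\le|z|$. For $x\in X$, we have $|x|=\|x\|$ and $|P_nx|\le\theta_n\|x\|$ with constants $\theta_n<1$. Choose $\varepsilon_n>0$ with $2\varepsilon_{n+1}\le\varepsilon_n$ and $(1+2\varepsilon_n)\theta_n\le1$. Then choose rational norms $\rho_n$ on $P_nF$ with
$$(1+\varepsilon_n)|z|\le\rho_n(z)\le(1+2\varepsilon_n)|z|,\quad z\in P_nF.$$
Put $\|z\|'=\sup_n\rho_n(P_nz)$. Then $|z|\le\|z\|'\le(1+2\varepsilon_1)|z|$, and $\|x\|'=\|x\|$ on $X$. For $n>m$, we have $\rho_n\le\rho_m$ on $P_mF$. Hence $\|P_mz\|'=\max_{n\le m}\rho_n(P_nz)$, and the basis is monotone and rational for $\|\cdot\|'$.
\end{proof}

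\section{Renorming I: separating the copies}\label{sec:cone}

Throughout this section, $Y$ is a space with a monotone basis, $p\in\{1,2\}$, and $\cC$ is a non-empty analytic set of spaces, each having a regular isometric copy in $Y$. We place these copies in $\ell_p(Y)$ so that the norm can be increased everywhere outside their union.

\begin{lemma}\label{param}
There are norm continuous maps $\sigma\mapsto f_j^\sigma$ from $\N^\N$ to $B_{Y^0}$, $j\in\N$, such that the spaces $H_\sigma=\bigcap_j\ker f_j^\sigma$ are exactly the regular subspaces of $Y$ isometric to members of $\cC$.
\end{lemma}

\begin{proof}
Consider the sequences $(f_j)\in(B_{Y^0})^\N$ for which there are $X\in\cC$, $K\in\N$ and $(u_i)\in Y^\N$ such that
\begin{itemize}
\item $\|\sum r_iu_i\|=\|\sum r_i\xi_i(X)\|$ for all finite rational sequences $(r_i)$,
\item $f_j(u_i)=0$ for all $i,j$,
\item $\dist(y,\spn\{u_i\})\le K\sup_j|f_j(y)|$ for all $y$ in a fixed countable dense subset of $Y$.
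\end{itemize}
The three conditions are Borel, so these sequences form an analytic set. For each of them, $\bigcap\ker f_j=\overline{\spn}\{u_i\}$ is a regular copy of $X$. Every regular copy arises in this way, since $Y^0$ is separable. It remains to write the analytic set as a continuous image of $\N^\N$.
\end{proof}

\begin{definition}
Let $V$ be the $\ell_p$-sum of copies of $Y$ indexed by $\N^{<\N}\setminus\{\emptyset\}$. Write $\|x\|_q=(\sum_\eta\|x(\eta)\|^q)^{1/q}$ and equip $V$ with the equivalent norm
$$\|x\|=\max\{\|x\|_2,\tfrac14\|x\|_p\}.$$
Merging the bases of the summands, each in its own order, we get a monotone basis of $V$. It is shrinking if $p=2$ and the basis of $Y$ is shrinking.

Let $a_n=\sqrt3\,2^{-n}$, so that $\sum a_n^2=1$ and $\sum a_n<2$. For $\sigma\in\N^\N$ and $y\in Y$, let $U_\sigma y\in V$ have the value $a_ny$ at $\sigma|n$, $n\in\N$, and the value $0$ elsewhere. Then $\|U_\sigma y\|_2=\|y\|$ and $\frac14\|U_\sigma y\|_p\le\frac12\|y\|$, so $U_\sigma$ is an isometry. Put
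$$V_\sigma=U_\sigma H_\sigma,\qquad\Gamma=\bigcup_{\sigma\in\N^\N}V_\sigma.$$
\end{definition}

\begin{lemma}\label{cone}
{\rm (a)} If $u,v,u+v\in\Gamma$, then $u$ and $v$ lie in the same $V_\sigma$. Every subspace contained in $\Gamma$ lies in one $V_\sigma$.

{\rm (b)} If $H_\sigma$ is $\lambda$-complemented in $Y$, then $V_\sigma$ is $\lambda$-complemented in $V$.

{\rm (c)} There are $\theta_n<1$ such that $\|P_nx\|\le\theta_n\|x\|$ for $x\in\Gamma$.

{\rm (d)} For every $x\in V\setminus\Gamma$, there is a finitely supported functional $f$ with rational coefficients such that $f(x)>\|x\|$ and $\sup_{\Gamma\cap B_V}|f|<1$. In particular, $\Gamma$ is closed.
\end{lemma}

\begin{proof}
(a) The support of a non-zero vector of $V_\sigma$ is the branch $\sigma$. The sum of two such vectors on different branches is not supported by a branch.

(b) The operator $x\mapsto\sum a_nx(\sigma|n)$ has norm at most $1$ and is a left inverse of $U_\sigma$. Compose it with the projection onto $H_\sigma$ and then with $U_\sigma$.

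(c) The range of $P_n$ is supported by nodes of length at most some $l$. Take $\theta_n=\max\{\frac12,(\sum_{m\le l}a_m^2)^{1/2}\}$.

(d) We may assume that $\|x\|=1$. The topology of coordinatewise convergence with respect to the basis is metrizable and locally convex, and its continuous functionals are the finitely supported ones. We show that a unit vector in the closure of $\mathrm{co}(\Gamma\cap B_V)$ in this topology belongs to $\Gamma$. The Hahn-Banach theorem, a rescaling and a small perturbation of the coefficients then give $f$.

So let $x$ be the coordinatewise limit of convex combinations
$$w_k=\sum_i\gamma_{k,i}U_{\sigma_{k,i}}h_{k,i},\quad h_{k,i}\in B_{H_{\sigma_{k,i}}}.$$
By monotonicity, the norm of $Y$ and the norm $\|\cdot\|_p$ are lower semicontinuous for coordinatewise convergence. Hence $\frac14\|x\|_p\le\frac12$, and so $\|x\|_2=1$. Let $m_k(\eta)$ be the sum of the $\gamma_{k,i}$ with $\eta\subset\sigma_{k,i}$. Passing to a subsequence, we assume that $m_k(\eta)\to m(\eta)$ for every $\eta$. Then $\|x(\eta)\|\le a_{|\eta|}m(\eta)$ and $\sum_{|\eta|=n}m(\eta)\le1$. Therefore
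$$1=\|x\|_2^2\le\sum_na_n^2\sum_{|\eta|=n}m(\eta)^2\le1.$$
It follows that, for each $n$, exactly one node of length $n$ has $m(\eta)=1$, and the others have $m(\eta)=0$. Since $m$ does not increase along branches, these nodes form a branch $\sigma$, which supports $x$.

Put $h_k=\sum_i\gamma_{k,i}h_{k,i}\in B_Y$. For every $n$,
$$\|w_k(\sigma|n)-a_nh_k\|\le1-m_k(\sigma|n)\to0\quad(k\to\infty).$$
So $h_k$ converges coordinatewise to $x(\sigma|n)/a_n$. This limit $y$ does not depend on $n$, and $x=U_\sigma y$. As $f_j^\sigma\in Y^0$, we have $f_j^\sigma(h_k)\to f_j^\sigma(y)$. On the other hand, $f_j^{\sigma_{k,i}}(h_{k,i})=0$, which gives
$$|f_j^\sigma(h_k)|\le\sup_{\tau\supset\sigma|n}\|f_j^\sigma-f_j^\tau\|+1-m_k(\sigma|n).$$
Letting $k\to\infty$ and then $n\to\infty$, we get $f_j^\sigma(y)=0$ for every $j$. Thus $y\in H_\sigma$ and $x\in\Gamma$.
\end{proof}

\section{Renorming II: creating corners}\label{sec:corners}

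A \emph{corner} of a convex function $g$ on $\R$ is a point at which $g$ is not differentiable. Its \emph{size} is the difference of the one-sided derivatives. Let $n_g(\delta)$ be the number of corners of size at least $\delta$. If $g$ is Lipschitz, the sizes are summable, and so
\begin{equation}\label{few}
\lim_{\delta\to0+}\delta\,n_g(\delta)=0.
\end{equation}
The point is that this convergence can be arbitrarily slow, and that adding a convex function cannot make a corner smaller.

We keep the notation of Section \ref{sec:cone} and fix a countable family $\cG=\{g_1,g_2,\dots\}$ of convex Lipschitz functions on $\R$.

\begin{lemma}\label{rho}
There is a seminorm $\varrho$ on $\R^2$ with the following property. Let $u,w\in\R^2$ be linearly independent, let $I$ be a bounded open interval and let $c>0$. If $g$ is a convex function on $\R$ such that $g(t)-c\varrho(u+tw)$ is convex on $I$, then $g$ has a corner in every subinterval of $I$, and $g\notin\cG$.
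\end{lemma}

\begin{proof}
By \eqref{few}, there are integers $m_k\ge k$ such that $\delta\,n_{g_i}(\delta)\le4^{-k}$ whenever $i\le k$ and $0<\delta\le1/m_k$. Put
$$\ell_{k,r}(a,b)=a\cos\frac{\pi r}{m_k}+b\sin\frac{\pi r}{m_k},\qquad\varrho=\sum_{k=1}^\infty\frac{2^{-k}}{m_k}\sum_{r=1}^{m_k}|\ell_{k,r}|.$$
The vectors $u+tw$, $t\in I$, sweep out a positive angle. So there is $\alpha>0$ such that, for all large $k$, at least $\alpha m_k$ of the forms $\ell_{k,r}$ vanish at $u+tw$ for some $t\in I$. Different $r$ give different $t$. At such a point,
$$|\ell_{k,r}(w)|=\frac{|\det(u,w)|}{|u+tw|}\ge\beta,$$
where $|\cdot|$ is the Euclidean norm and $\beta>0$ depends only on $u,w,I$. Hence $g$ has at least $\alpha m_k$ corners in $I$ of size at least $\delta_k=c\beta2^{-k}/m_k$. For large $k$, we get $\delta_k\le1/m_k$ and
$$\delta_k\,n_g(\delta_k)\ge c\alpha\beta2^{-k}>4^{-k}.$$
Thus $g\notin\cG$. The argument applies to any subinterval of $I$ as well.
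\end{proof}

The next lemma allows us to perturb the norm without losing monotonicity.

\begin{lemma}\label{slack}
There are a norm $N_0$ on $V$ and numbers $1\ge c_1\ge c_2\ge\dots>0$ such that $\|\cdot\|\le N_0\le3\|\cdot\|$, $N_0=\|\cdot\|$ on $\Gamma$, and
$$N_0(x)\ge N_0(P_nx)+c_n\|x-P_nx\|,\quad x\in V,\ n\in\N.$$
\end{lemma}

\begin{proof}
With $\theta_n$ from Lemma \ref{cone}(c), choose $\frac12\ge\delta_1\ge\delta_2\ge\dots>0$ such that $(1+\delta_n)\theta_n+2\delta_n\le1$. Let
$$\|x\|^{(n)}=\max\{\|x\|,\ (1+\delta_n)\|P_nx\|+\delta_n\|x-P_nx\|\}.$$
This norm lies between $\|\cdot\|$ and $3\|\cdot\|$ and equals $\|\cdot\|$ on $\Gamma$. No $P_m$ increases any of the three terms $\|x\|$, $\|P_nx\|$, $\|x-P_nx\|$, so $\|P_mx\|^{(n)}\le\|x\|^{(n)}$. Moreover, $\|x\|^{(n)}\ge\|P_nx\|^{(n)}+\delta_n\|x-P_nx\|$. Take $N_0=\sum2^{-n}\|\cdot\|^{(n)}$ and $c_n=2^{-n}\delta_n$.
\end{proof}

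\begin{proposition}\label{corners}
There is an equivalent norm $\tn{\cdot}\ge\|\cdot\|$ on $V$ which equals $\|\cdot\|$ on $\Gamma$, for which the basis is monotone, and which has the following property. If $x\notin\Gamma$ and $x,h$ are linearly independent, then the function $t\mapsto\tn{x+th}$ has corners arbitrarily close to $0$ and does not belong to $\cG$.
\end{proposition}

\begin{proof}
Let $e_i^*$ be the coordinate functionals of $V$. For each finitely supported $f$ with rational coefficients and with $\sup_{\Gamma\cap B_V}|f|<1$, and for each pair $i<j$, choose $\varepsilon>0$ so small that the seminorm
$$s(x)=|f(x)|+\varepsilon\varrho(e_i^*(x),e_j^*(x))$$
is dominated by $\|\cdot\|$ on $\Gamma$. Enumerate these seminorms as $s_1,s_2,\dots$ and put $N_m=\max\{\|\cdot\|,s_m\}$. There are $K_m\ge1$ and $n_m\in\N$ with $N_m\le K_m\|\cdot\|$ and $s_m=s_m\circ P_{n_m}$. Define
$$\mu_m=\frac{2^{-m-1}c_{n_m}}{K_m}\quad(m\ge1),\qquad\mu_0=1-\sum_{m\ge1}\mu_m\ge\frac12,\qquad\tn{x}=\sum_{m\ge0}\mu_mN_m(x).$$
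This is an equivalent norm which dominates $\|\cdot\|$ and equals it on $\Gamma$.

Let $n,m\ge1$. If $n_m\le n$, then $N_m(P_nx)\le N_m(x)$. If $n_m>n$, then
$$\mu_m\big(N_m(P_nx)-N_m(x)\big)\le\mu_mK_m\|x-P_nx\|\le2^{-m-1}c_n\|x-P_nx\|.$$
The sum of these errors is at most $\frac12c_n\|x-P_nx\|$. By Lemma \ref{slack}, it is absorbed by the term $\mu_0N_0$. So $\tn{P_nx}\le\tn{x}$.

Now let $x\notin\Gamma$ and let $x,h$ be independent. Take $f$ from Lemma \ref{cone}(d), and take $i<j$ such that the images $u,w$ of $x,h$ under $(e_i^*,e_j^*)$ are independent. Let $s_m$ be the corresponding seminorm. For $t$ in an interval $I$ around $0$, we have $f(x+th)>\|x+th\|$, and so
$$N_m(x+th)=f(x+th)+\varepsilon\varrho(u+tw).$$
Hence $\tn{x+th}-\mu_m\varepsilon\varrho(u+tw)$ is convex on $I$, and Lemma \ref{rho} applies.
\end{proof}

\section{Amalgamations}

The two renormings reduce Theorem \ref{main} to finding a space with regular copies of the members of $\cC$.

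\begin{proposition}\label{reduce}
Let $Y$, $p$ and $\cC$ be as in Section \ref{sec:cone}, and let $\cZ$ be a countable family of separable spaces. Then there is a space $E$ isomorphic to $\ell_p(Y)$, with a monotone basis, which satisfies {\rm (1)}, {\rm (3)} and {\rm (4)} of Theorem \ref{main}. If $X\in\cC$ has a regular $\lambda$-complemented isometric copy in $Y$, then it has a $\lambda$-complemented isometric copy in $E$. If $p=2$ and the basis of $Y$ is shrinking, then so is the basis of $E$.
\end{proposition}

\begin{proof}
Fix a countable dense set in each $Z\in\cZ$. Let $\cG$ consist of the zero function and of all functions $t\mapsto\|z+tz'\|_Z$ with $z,z'$ from these sets. Let $E=(V,\tn{\cdot})$ be given by Proposition \ref{corners}. The norm is unchanged on each $V_\sigma$, which gives (1). A projection onto $V_\sigma$ does not increase its norm when we pass to $\tn{\cdot}$, because $\tn{\cdot}\ge\|\cdot\|$. So the assertion on complementation follows from Lemma \ref{cone}(b).

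Let $L\subset E$ be a subspace with $\dim L\ge2$ which does not embed isometrically into a member of $\cC$. By Lemma \ref{cone}(a), $L\not\subset\Gamma$. As $\Gamma$ is closed, the independent pairs $(x,h)\in L^2$ with $x\notin\Gamma$ form a non-empty open set. For each such pair, $t\mapsto\tn{x+th}$ has a corner, so $L$ is not smooth. If $L$ were isometric to some $Z\in\cZ$, we could take $x,h$ from the image of the dense subset of $Z$. The function would then belong to $\cG$, which is impossible. This proves (3).

Suppose that the unit sphere of $E$ contains a non-degenerate segment $[u,v]$. For an interior point $x$ and $h=v-u$, the vectors $x,h$ are independent and $t\mapsto\tn{x+th}$ is constant near $0$. Hence $x\in\Gamma$. By Lemma \ref{cone}(a), a non-degenerate subsegment lies in some $V_\sigma$, so a member of $\cC$ is not strictly convex. This proves (4).
\end{proof}

In what follows, we may assume that $\cC$ contains a one-dimensional space, and we disregard the zero space.

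\begin{proof}[Proof of Theorem \ref{main}, Part 1 (the first four classes)]
For each $n$, enumerate the rational norms on $\R^n$. A monotone rational basis is coded by the sequence $\varphi\in\N^\N$ of the indices of the norms on its initial spans, and the codes form a closed set. Let $F_\varphi$ be the space with the basis $(f_i)$ coded by $\varphi$. Let $\mathcal A$ be the set of codes $\varphi$ such that $F_\varphi$ has a subspace which is isomorphic to a member of $\cC$ and whose quotient embeds isomorphically into $\Sigma_1$. By Lemma \ref{stable}(b), $F_\varphi\in\cP$ for all $\varphi\in\mathcal A$.

The set $\mathcal A$ is analytic. Indeed, identify vectors of $F_\varphi$ with their coordinate sequences; membership in $F_\varphi$ and the norm are then Borel jointly in $\varphi$ and the sequence. A code $\varphi$ belongs to $\mathcal A$ if and only if there are $X\in\cC$, $K\in\N$, $u_i\in F_\varphi$ and $s_i\in\Sigma_1$ such that, for all finite rational sequences $(r_i)$,
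$$\Big\|\sum r_iu_i\Big\|\sim_K\Big\|\sum r_i\xi_i(X)\Big\|,\qquad\Big\|\sum r_is_i\Big\|\sim_K\dist\Big(\sum r_if_i,\spn\{u_j\}\Big).$$
Here $a\sim_Kb$ means $a/K\le b\le Ka$. These conditions are Borel.

Given $X\in\cC$, we apply Proposition \ref{branch}(I). For a general $X$, take $G=C([0,1])$, which has a monotone basis. If $X$ has the $\lambda$-BAP, take also $G=C([0,1])\oplus_\infty X$ and identify $x\in X$ isometrically with $(x,x/\lambda)$. Assumption (I) holds, since both components of the embedding are pointwise limits of finite rank operators of norm at most $1$. The map $(g,y)\mapsto(\lambda y,y)$ is a projection of $G$ onto the copy of $X$, of norm at most $\lambda$, and we can compose it with $Q$. Thus $X$ has a regular isometric copy in some $F_\varphi$ with $\varphi\in\mathcal A$, and a regular $\lambda$-complemented one whenever it has the $\lambda$-BAP.

Write $\mathcal A$ as the projection of $[T]$ for a pruned unrooted tree $T$ on $\N\times\N$. For $\sigma\in[T]$ with projection $\varphi$, put $F_\sigma=F_\varphi$. Let $Y$ be the space from Definition \ref{deftree}. If $S$ is the union of branches $\sigma_1,\dots,\sigma_m$, then $x\mapsto(P_{\sigma_i}x)_i$ embeds $P_SY$ isomorphically into $F_{\sigma_1}\oplus\dots\oplus F_{\sigma_m}$. So $P_SY\in\cP$. By Proposition \ref{tight} and Lemma \ref{stable}, both $Y$ and $\ell_1(Y)$ belong to $\cP$.

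Identify $F_\sigma$ with $P_\sigma Y$. A $\lambda$-complemented subspace of $F_\sigma$ is $\lambda$-complemented in $Y$. A regular subspace $X$ of $F_\sigma$ is regular in $Y$. To see this, use
$$\dist(y,X)\le\|y-P_\sigma y\|+\dist(P_\sigma y,X).$$
The first term is normed by the functionals $f\circ(I-P_\sigma)$ with $f\in B_{Y^0}$. The second is controlled by the functionals $g\circ P_\sigma$ with $g\in B_{F_\sigma^0}$ and $g|_X=0$. All of them belong to $2B_{Y^0}$ and vanish on $X$.

Proposition \ref{reduce} with $p=1$ now gives the required space $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, Part 2 (the last two classes)]
Let $Y_0$ be the space provided by Theorem \ref{thmk2}, reflexive in the reflexive case. The space $Y_1=Y_0\oplus\Sigma_2$ has separable dual. Let $\mathcal D$ be the set of closed spans of those monotone basic sequences in $C([0,1])$ which are equivalent to a shrinking basic sequence in $Y_1$.

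A basic sequence $(z_i)$ in $Y_1$ is shrinking if and only if the norm of $f$ on $\spn\{z_i:i\ge n\}$ tends to $0$ for each $f$ from a countable dense subset of $Y_1^*$. This is a Borel condition. Equivalence of sequences and the passage to the closed span are Borel too. Hence $\mathcal D$ is analytic. Its members have monotone shrinking bases, and they are reflexive in the reflexive case. By Theorem \ref{thmk1}, there is a space $Y_2\in\cP$ with a monotone shrinking basis in which they all have $1$-complemented isometric copies.

Let $X\in\cC$ and let $X^*$ have the AP. Proposition \ref{branch}(II) gives a space $F$ with a monotone shrinking basis in which $X$ is $1$-complemented. Since $F$ is isomorphic to $X\oplus(F/X)$, it embeds isomorphically into $Y_1$. So $F$ is isometric to a member of $\mathcal D$, and $X$ has a $1$-complemented isometric copy in $Y_2$. In the reflexive case, this covers all members with the $\lambda$-BAP, because the dual of a reflexive space with the AP has the AP.

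The space $Y=Y_0\oplus_2Y_2$ has a monotone shrinking basis, so all its subspaces are regular. Moreover, $\ell_2(Y)\in\cP$. Proposition \ref{reduce} with $p=2$ completes the proof.
\end{proof}

\end{document}
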